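\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Regular polygonal equilibrium configurations on $\Sp^1$]
{A short proof of the mass and stability theorems for regular polygonal
equilibrium configurations on $\Sp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the curved $n$-body problem, Yu and Zhu proved that a regular polygon on a
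great circle is in equilibrium exactly when $n$ is odd and the masses are
equal. They also proved that the associated relative equilibria are Lyapunov
stable on $\Sp^1$, and that on $\Sp^2$ they pass from linear instability to
Lyapunov stability at an explicit angular velocity. We give a short,
self-contained proof of these results. The equilibrium equations and both
blocks of the Hessian are expressed through the eigenvalues of one circulant
matrix. These eigenvalues are then ordered using Euler's integral for the
cosecant and a geometric sum.
\end{abstract}

\maketitle

\section{Introduction}

The curved $n$-body problem carries Newtonian gravitation over to spaces of
constant curvature. On the sphere, the reciprocal of the distance is replaced
by its cotangent. Background and history can be found in
Diacu--P\'erez-Chavela--Santoprete \cite{DPS} and Diacu \cite{Dia}.

On a sphere, unlike in Euclidean space, the attractions on every body can
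cancel. The bodies then form an \emph{equilibrium configuration}. If such a
configuration lies on a great circle, it can also rotate along that circle at
any constant speed, which gives a family of relative equilibria.

The aim of this paper is to simplify the proof of the results of Yu--Zhu
\cite{YZ} on regular polygons. These results determine the masses for which
the polygon is in equilibrium, and the stability of the rotating polygon on the
circle $\Sp^1$ and on the sphere $\Sp^2$. We prove all of them for every odd
$n\ge3$, with the same stability threshold.

For the Newtonian polygon, the problem of the masses was solved with circulant
matrices by Perko--Walter \cite{PW}. On $\Sp^2$, Mart\'{\i}nez--Sim\'o
\cite{MS} studied the stability of rotating equilateral triangles, and
Diacu--S\'anchez-Cerritos--Zhu \cite{DSZ} treated three arbitrary masses on the
equator. Stoica \cite{Sto} found a change of stability for polygons within a
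four-dimensional invariant manifold. The proof in \cite{YZ}, the only complete
one we know, diagonalizes three circulant matrices. It finds the signs of their
eigenvalues by three separate concavity arguments, with second or third
differences and estimates at both endpoints. It then uses Jacobi coordinates
and the Jordan form of the linearized flow. The statement on the masses can
also be deduced, by central projection to a line, from Johnson's recent theorem
on the positivity of Pfaffians \cite{Joh}.

We keep from \cite{YZ} the use of circulant matrices and of the energy as a
Lyapunov function. The simplification has two parts. First, all three spectra
are linear combinations of shifts of a single sequence $w_k$, and one chain of
inequalities, Lemma~\ref{lem:order}, decides every sign. Second, each
inequality of the chain says that the integral of a positive function is
positive. No concavity argument or endpoint estimate is needed. Stability is
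then read from the quadratic part of the Hamiltonian in the spherical
coordinates themselves.

The statement of Lemma~\ref{lem:order} is not new. It is equivalent to the
ordering of one of the three spectra in \cite{YZ}. Up to relabelling and
normalization, the same sums occur for the Newtonian polygon, where their
monotonicity is known; see Chenciner--F\'ejoz \cite{CF},
Garc\'{\i}a-Azpeitia--Ize \cite{GI} and, for a recent treatment of these sums
by finite differences, Hu--Wu \cite{HW}. Writing a cosecant as an integral and
summing under the integral sign is a classical device, used for instance by
Blagouchine--Moreau \cite{BM}. We have not seen it applied to this ordering.
None of the results just cited is used in the proofs below.

\section{The curved $n$-body problem and the main results}

We first fix the setting, and then state the results of \cite{YZ} that are to
be proved.

\subsection{The problem in $\Sp^3$ and its equilibrium configurations}

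Let masses $m_1,\dots,m_n>0$ be placed at points $\q_1,\dots,\q_n$ of the unit
sphere $\Sp^3\subset\R^4$, with $\q_i\ne\pm\q_j$ for $i\ne j$. Their distances
$d_{ij}\in(0,\pi)$ are given by $\cos d_{ij}=\q_i\cdot\q_j$. The Hamiltonian is
the kinetic energy minus
\[
 U=\sum_{i<j}m_im_j\cot d_{ij},
\]
so the force on the $i$-th body is
\begin{equation}\label{eq:force}
 \nabla_{\q_i}U=\sum_{j\ne i}m_im_j\,
 \frac{\q_j-\cos d_{ij}\,\q_i}{\sin^3d_{ij}} .
\end{equation}

\begin{definition}
An \emph{equilibrium configuration} is a critical point of $U$.
\end{definition}

Fix a great sphere $\Sp^2\subset\Sp^3$ with longitude $\vp$ and colatitude
$\theta$, and let $\Sp^1=\{\theta=\pi/2\}$ be its equator. By
\eqref{eq:force}, the motion can be restricted to $\Sp^2$ or to $\Sp^1$. On
$\Sp^2$ the Hamiltonian is
\begin{equation}\label{eq:H}
 H=\sum_{i=1}^n\Big(\frac{p_{\vp_i}^2}{2m_i\sin^2\theta_i}
   +\frac{p_{\theta_i}^2}{2m_i}\Big)-U,
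\end{equation}
and the problem on $\Sp^1$ is obtained by setting $\theta_i=\pi/2$ and
$p_{\theta_i}=0$.

For points of $\Sp^1$, the vector $\q_j-\cos d_{ij}\,\q_i$ is
$\sin(\vp_j-\vp_i)$ times the unit tangent at $\q_i$. Hence a configuration on
$\Sp^1$ is an equilibrium configuration if and only if
\begin{equation}\label{eq:equil}
 \sum_{j\ne i}m_j\,\frac{\sin(\vp_j-\vp_i)}{|\sin(\vp_j-\vp_i)|^3}=0,
 \qquad i=1,\dots,n.
\end{equation}
In that case the uniform rotation $\vp_i(t)=\vp_i(0)+\alpha t$,
$\theta_i=\pi/2$ is a solution for every $\alpha\in\R$. We call it the
\emph{associated relative equilibrium} with angular velocity $\alpha$.

\subsection{Main results}

Put $\gamma=2\pi/n$, and let $\bar\q$ be the regular $n$-gon
$\vp_i=i\gamma$, $\theta_i=\pi/2$. For even $n$ it contains antipodal pairs, so
it is not an admissible configuration. From now on $n=2p+1\ge3$.

\begin{theorem}\label{thm:masses}
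The polygon $\bar\q$ is an equilibrium configuration if and only if
$m_1=\dots=m_n$.
\end{theorem}

A rescaling of time reduces a common mass to $1$, so we take $m_i=1$ in the
next three statements. Set
\[
 \Lambda=2\sum_{j=1}^{p}\frac{1-\cos j\gamma}{\sin^3j\gamma}.
\]

\begin{proposition}\label{prop:hess}
In the coordinates $(\vp_1,\dots,\vp_n,\theta_1,\dots,\theta_n)$, the Hessian
of $U$ at $\bar\q$ has the form $\diag\{\Phi,\Theta\}$ with $n\times n$ blocks.
The block $\Phi$ is negative semidefinite, and its kernel is spanned by
$(1,\dots,1)$. The block $\Theta$ is positive semidefinite of rank $n-2$. Its
largest eigenvalue is $\Lambda$, with eigenvector $(1,\dots,1)$.
\end{proposition}

The group $SO(2)$ acts by adding a constant to all the longitudes, and the
corresponding first integral is $J=\sum_ip_{\vp_i}$. Let $H_1$ and $H_2$ be the
reduced Hamiltonians on $J^{-1}(n\alpha)/SO(2)$ for the problems on $\Sp^1$ and
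$\Sp^2$, respectively. The relative equilibrium associated with $\bar\q$
becomes an equilibrium $X_\alpha$ of $H_1$ and an equilibrium $Y_\alpha$ of
$H_2$. We call an equilibrium \emph{linearly unstable} if the linearized system
has an eigenvalue with positive real part. Neither this notion nor Lyapunov
stability depends on the coordinates chosen on the reduced space.

\begin{theorem}\label{thm:S1}
For every $\alpha\in\R$, the equilibrium $X_\alpha$ is Lyapunov stable.
\end{theorem}

\begin{theorem}\label{thm:S2}
The equilibrium $Y_\alpha$ is linearly unstable if $\alpha^2<\Lambda$, and
Lyapunov stable if $\alpha^2>\Lambda$.
\end{theorem}

\section{Proofs of the main results}

Let $W$, $B$, $C$ be the $n\times n$ matrices with zero diagonal and with
entries
\[
 W_{ij}=\frac1{|\sin(j-i)\gamma|^3},\qquad
 B_{ij}=W_{ij}\sin(j-i)\gamma,\qquad
 C_{ij}=W_{ij}\cos(j-i)\gamma
\]
for $i\ne j$. They are circulant, so they are diagonal in the basis of $\C^n$
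formed by the vectors $\vv_k=(e^{\sqrt{-1}\,kj\gamma})_{j=1}^n$, with $k$ taken
modulo $n$. Note that $\vv_0=(1,\dots,1)$. We have
\[
 W\vv_k=w_k\vv_k,\qquad
 w_k=\sum_{j=1}^{n-1}\frac{\cos kj\gamma}{|\sin j\gamma|^3}.
\]
Multiplying the entries $W_{ij}$ by $e^{\pm\sqrt{-1}(j-i)\gamma}$ changes the
eigenvalue $w_k$ into $w_{k\pm1}$. Therefore
\begin{equation}\label{eq:shift}
 B\vv_k=\frac{w_{k+1}-w_{k-1}}{2\sqrt{-1}}\,\vv_k,\qquad
 C\vv_k=\frac{w_{k+1}+w_{k-1}}{2}\,\vv_k .
\end{equation}

\begin{lemma}\label{lem:order}
We have $w_0>w_2>w_4>\dots>w_{n-1}$. Consequently $w_1\le w_k\le w_0$ for all
$k$, and $w_k=w_l$ if and only if $k\equiv\pm l\pmod n$.
\end{lemma}

\begin{proof}
Let $k$ be odd with $0<k<n$, and put $z=e^{\sqrt{-1}\,k\pi/n}$. Then $z^n=-1$
and $\im z>0$. Since $n$ is odd, the angles $j\gamma$ with $0<j<n$ are, modulo
$\pi$, a permutation of the angles $l\pi/n$ with $0<l<n$. Since $k\pm1$ is
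even, the summands of $w_{k\pm1}$ depend on these angles only modulo $\pi$. The
identity $\cos(k-1)a-\cos(k+1)a=2\sin ka\,\sin a$ now gives
\[
 w_{k-1}-w_{k+1}=2\sum_{l=1}^{n-1}\frac{\im z^l}{\sin^2(l\pi/n)} .
\]
Euler's integral states that, for $0<l<n$,
\[
 \frac1{\sin(l\pi/n)}=\int_0^\infty s^l\,d\mu(s),\qquad
 d\mu(s)=\frac{n\,ds}{\pi s(1+s^n)} .
\]
Using it twice, we get
\[
 w_{k-1}-w_{k+1}
 =2\int_0^\infty\!\!\int_0^\infty
   \im\sum_{l=1}^{n-1}(stz)^l\;d\mu(s)\,d\mu(t).
\]
The integrand is positive, because for every $r>0$
\[
 \im\sum_{l=1}^{n-1}(rz)^l=\im\frac{1+r^n}{1-rz}
 =\frac{(1+r^n)\,r\im z}{|1-rz|^2}>0 .
\]
This proves the chain of inequalities. The other assertions follow, since
$w_k=w_{-k}=w_{k+n}$, every integer is congruent up to sign to exactly one of
$0,2,\dots,n-1$, and $w_{n-1}=w_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:masses}}

\begin{proof}
At $\bar\q$, the equations \eqref{eq:equil} read $B\m=0$, where
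$\m=(m_1,\dots,m_n)$. As $n\ge3$ is odd, Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:zero}
 w_{k+1}=w_{k-1}\iff k+1\equiv\pm(k-1)\iff k\equiv0\pmod n .
\end{equation}
By \eqref{eq:shift}, the kernel of $B$ is spanned by $\vv_0=(1,\dots,1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hess}}

\begin{proof}
Write $\vp_i=i\gamma+x_i$ and $\theta_i=\pi/2+y_i$, and let $O_3$ denote terms
of order at least three. We have
\[
 \cos d_{ij}=\sin y_i\sin y_j+\cos y_i\cos y_j\cos(\vp_j-\vp_i).
\]
Thus $U$ is even in $y$, and its quadratic part has no mixed terms in $x$ and
$y$.

For $y=0$, the distance $d_{ij}$ changes by $\pm(x_i-x_j)$. The second
derivative of $\cot d$ is $2\cos d/\sin^3d$, so the pair $i,j$ contributes
$C_{ij}(x_i-x_j)^2$ to the quadratic part. For $x=0$, the cosine $\cos d_{ij}$
changes by $y_iy_j-\frac12(y_i^2+y_j^2)\cos(j-i)\gamma+O_3$. The derivative of
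$\cot d$ with respect to $\cos d$ is $1/\sin^3d$, so the pair contributes
$W_{ij}y_iy_j-\frac12C_{ij}(y_i^2+y_j^2)$.

We sum over $i<j$, using that $\bar\q$ is a critical point and that each row of
$C$ has sum $w_1$. The result is
\begin{equation}\label{eq:U}
 U=U(\bar\q)+\tfrac12\,x\cdot\Phi x+\tfrac12\,y\cdot\Theta y+O_3,
\end{equation}
where $\Phi=2(w_1I-C)$ and $\Theta=W-w_1I$.

By \eqref{eq:shift}, the eigenvalue of $\Phi$ on $\vv_k$ is
$(w_1-w_{k-1})+(w_1-w_{k+1})$. By Lemma~\ref{lem:order} both terms are
nonpositive, and by \eqref{eq:zero} they vanish together exactly when
$k\equiv0$. The eigenvalue of $\Theta$ on $\vv_k$ is $w_k-w_1$. By
Lemma~\ref{lem:order} it is nonnegative, vanishes exactly when $k\equiv\pm1$,
and is largest when $k\equiv0$, where it equals $w_0-w_1=\Lambda$.
\end{proof}

\subsection{Stability on $\Sp^1$}

We use Dirichlet's criterion: an equilibrium at which the Hamiltonian has a
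strict local minimum is Lyapunov stable.

Let $V=\{x\in\R^n:\sum_ix_i=0\}$, and write $p_{\vp_i}=\alpha+\xi_i$ and
$p_{\theta_i}=\eta_i$. The condition $J=n\alpha$ says that $\xi\in V$, and the
condition $x\in V$ is a local slice for the action of $SO(2)$. On this slice
the symplectic form is the standard one,
$\sum_i(dx_i\wedge d\xi_i+dy_i\wedge d\eta_i)$. Hence $(x,\xi)\in V\times V$
are canonical coordinates centred at $X_\alpha$. Together with
$(y,\eta)\in\R^n\times\R^n$, they are canonical coordinates centred at
$Y_\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:S1}]
Since $\sum_i\xi_i=0$, formulas \eqref{eq:H} and \eqref{eq:U} give
\[
 H_1=\text{const}+\tfrac12|\xi|^2-\tfrac12\,x\cdot\Phi x+O_3 .
\]
By Proposition~\ref{prop:hess}, $\Phi$ is negative definite on $V$. So
$X_\alpha$ is a strict local minimum of $H_1$.
\end{proof}

\subsection{Stability on $\Sp^2$}

\begin{proof}[Proof of Theorem \ref{thm:S2}]
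Since $1/\sin^2\theta_i=1+y_i^2+O(y_i^4)$, the same formulas give
\[
 H_2=\text{const}+\tfrac12|\xi|^2-\tfrac12\,x\cdot\Phi x
     +\tfrac12|\eta|^2+\tfrac12\,y\cdot(\alpha^2I-\Theta)y+O_3 .
\]
If $\alpha^2>\Lambda$, the quadratic part is positive definite by
Proposition~\ref{prop:hess}, so $Y_\alpha$ is Lyapunov stable.

In the linearized system, $y$ decouples and satisfies
$\ddot y=(\Theta-\alpha^2I)y$. If $\alpha^2<\Lambda$, this system has the
solution $x=\xi=0$, $y=e^{\sigma t}\vv_0$, $\eta=\dot y$, with
$\sigma=\sqrt{\Lambda-\alpha^2}>0$. So $Y_\alpha$ is linearly unstable.
\end{proof}

The extension to nearby configurations given in \cite{YZ} follows in the same
way.

\begin{corollary}
Let $\q$ be an equilibrium configuration on $\Sp^1$ sufficiently close to
$\bar\q$. Then there is $\Lambda'>0$ such that, in the reduced problem on
$\Sp^2$, the associated relative equilibrium is linearly unstable if
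$\alpha^2<\Lambda'$ and Lyapunov stable if $\alpha^2>\Lambda'$.
\end{corollary}

\begin{proof}
Rescale time so that $\sum_im_i=n$. As $\q\to\bar\q$, every limit point of
$\m$ lies in the kernel of $B$. Hence $M=\diag\{m_1,\dots,m_n\}$ tends to $I$.
Centre the coordinates $x,y$ at $\q$, and write $p_{\vp_i}=m_i\alpha+\xi_i$.
The potential is still even in $y$, so its Hessian at $\q$ has the form
$\diag\{\Phi',\Theta'\}$. The quadratic part of the reduced Hamiltonian is
\[
 \tfrac12\,\xi\cdot M^{-1}\xi-\tfrac12\,x\cdot\Phi'x
 +\tfrac12\,\eta\cdot M^{-1}\eta+\tfrac12\,y\cdot(\alpha^2M-\Theta')y .
\]
By continuity, $\Phi'$ is negative definite on $V$, and the largest eigenvalue
$\Lambda'$ of $M^{-1/2}\Theta'M^{-1/2}$ is positive. If $\alpha^2>\Lambda'$,
the quadratic part is positive definite. If $\alpha^2<\Lambda'$, the linearized
equation $M\ddot y=(\Theta'-\alpha^2M)y$ has an exponentially growing solution.
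\end{proof}

\end{document}
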